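\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{lemma}{Lemma}
\newtheorem*{cor}{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\MM}{\mathcal M}
\newcommand{\kk}{\overline\kappa}
\DeclareMathOperator{\mult}{mult}

\begin{document}
\title[Sextic scrolls and Coolidge's criterion]{Rational sextic scrolls are Cremona equivalent to a plane, but Coolidge's criterion still fails in $\PP^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The main theorem of Mella's \emph{Cremona equivalence and log Kodaira dimension} asserts that the general rational sextic scroll in $\PP^3$ has negative log Kodaira dimension and is not Cremona equivalent to a plane. The second assertion is false: we construct an equivalence by linear algebra. We then prove the existence statement that the theorem was meant to establish. For every $d\ge39$ there is a rational scroll of degree $d$ with negative log Kodaira dimension that is not Cremona equivalent to a plane.
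\end{abstract}
\maketitle

\section{Introduction}

We work over $\C$. Two irreducible surfaces in $\PP^3$ are \emph{Cremona equivalent} if a birational self-map of $\PP^3$ maps one birationally onto the other. For a prime divisor $S$ on a smooth projective variety $X$, put
\[
\kk(X,S)=\kappa(Z,K_Z+S_Z),
\]
where $Z\to X$ is a log resolution and $S_Z$ is the strict transform. The pair $(Z,S_Z)$ is canonical, so $\kk$ is a birational invariant of the pair $(X,S)$. In particular, a surface Cremona equivalent to a plane has $\kk=-\infty$.

\subsection*{Previous results}
Coolidge's criterion says that a rational plane curve is Cremona equivalent to a line if and only if $\kk<0$ \cite{Co,KuMu}. For surfaces in $\PP^3$, Mella and Polastri gave a Noether--Fano obstruction \cite[Lemma 3.1]{MP09} and a criterion involving all good birational models of the pair \cite[Theorem 4.15]{MP12}. Mella proved that rational cones \cite{Me13} and rational quartics \cite{Me20} are Cremona equivalent to a plane.

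The following statement was published as the first example showing that Coolidge's criterion fails for surfaces. (We use the numbering of the arXiv version.)

\begin{quote}
\cite[Theorem 1.2]{Me25}. Let $W\subset\PP^7$ be $\PP^1\times\PP^1$ embedded by $\OO(1,3)$, and let $S\subset\PP^3$ be a general linear projection of $W$. Then $\kk(\PP^3,S)<0$ and $S$ is not Cremona equivalent to a plane.
\end{quote}

\subsection*{What is new}
We do not give a simpler proof of this statement, because \emph{it is false}.

\begin{thm}\label{A}
Let $\mathbf v,\mathbf w\in\C[t]^4$ satisfy $\deg\mathbf v+\deg\mathbf w\le6$. Suppose that $(t,u)\mapsto[\mathbf v(t)+u\,\mathbf w(t)]$ is birational onto a surface $S\subset\PP^3$ that is not a cone. Then $S$ is Cremona equivalent to a plane.

In particular, the general projection of $W$ is Cremona equivalent to a plane.
\end{thm}

Theorem \ref{A} implies the first assertion of \cite[Theorem 1.2]{Me25} and refutes the second. As far as I know, this removes the only example in the literature. Our second result supplies one.

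\begin{thm}\label{B}
For every $d\ge39$ there is a rational surface $R\subset\PP^3$ of degree $d$, ruled by lines, such that $\kk(\PP^3,R)=-\infty$ and $R$ is not Cremona equivalent to a plane. More precisely, no Cremona transformation contracts $R$ or maps it to a surface of degree less than $7$.
\end{thm}

No attempt is made to optimize the bound $39$. Neither proof uses any result of \cite{Me25}.

Theorem \ref{A} rests on the classical fact that two generators of a cubic field extension differ by a fractional linear transformation. Theorem \ref{B} follows the Noether--Fano method \cite{IM,MP09}. It is guided by Pukhlikov's principle that sufficiently twisted del Pezzo fibrations are rigid \cite{Pu}. The usual hard step, excluding maximal singularities inside fibres, is avoided by a convexity argument and the semipositivity theorem of Kawamata and Ambro \cite{Ka,Am}. Perturbing a boundary before applying semipositivity is a device familiar from Viehweg's work.

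\section{Proof of Theorem \ref{A}}

Write $L=\C(S)=\C(t,u)$. The idea is to make the ruling parameter $t$ one of the coordinates of space.

\subsection*{Step 1: a moving plane through a fixed point}
Consider the vectors $P\in\C[t]^4$ of degree at most $3$ with $P\cdot\mathbf v=P\cdot\mathbf w=0$. They form a vector space of dimension at least
\[
16-(\deg\mathbf v+4)-(\deg\mathbf w+4)\ge2 .
\]
Each $P$ defines a linear map $\C^4\to\C[t]_{\le3}$, $p\mapsto P\cdot p$, between spaces of dimension $4$. Its determinant is a homogeneous polynomial of degree $4$ in $P$, so it vanishes at some $P\neq0$ of our space. For this $P$ there is $p\ne0$ with $P\cdot p=0$.

Choose coordinates $(X:Y:Z:1)$ on $\PP^3$ in which $p=(0:0:1:0)$. Let $x,y,z\in L$ be the restrictions of $X,Y,Z$ to $S$. Then $P=(\alpha,\beta,0,\delta)$ and
\begin{equation}\label{plane}
\alpha(t)\,x+\beta(t)\,y+\delta(t)=0\quad\text{in }L,\qquad \deg\alpha,\deg\beta,\deg\delta\le3 .
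\end{equation}
Since $P\neq 0$, the polynomials $\alpha,\beta$ are not both zero. Say $\beta\ne0$.

\subsection*{Step 2: projection from $p$ has degree at most three}
As $S$ is not a cone with vertex $p$, the functions $x,y$ are algebraically independent. So we may identify $K=\C(x,y)$ with $\C(X,Y)$. Clearly $L=K(z)$.

By \eqref{plane}, $y\in\C(t,x)$, and hence $x\notin\C(t)$. Since $x$ is a fractional linear function of $u$ over $\C(t)$, we get $L=\C(t,x)=K(t)$. The polynomial $\alpha(T)x+\beta(T)y+\delta(T)\in K[T]$ is nonzero and vanishes at $t$. Therefore
\[
L=K(z)=K(t),\qquad [L:K]\le3 .
\]

\subsection*{Step 3: there is $g\in\mathrm{PGL}_2(K)$ with $g(z)=t$}
If $L=K$, take the translation by $t-z$. Otherwise $z,t\notin K$. The four elements $1,z,t,zt$ are linearly dependent over $K$, say
\[
t\,(g_3z+g_4)=g_1z+g_2,\qquad g_i\in K\text{ not all zero}.
\]
Here $g_3z+g_4\ne0$, since otherwise $z\notin K$ would force all $g_i$ to vanish. Also $g_1g_4-g_2g_3\ne0$, since $t\notin K$. Take $g(Z)=(g_1Z+g_2)/(g_3Z+g_4)$.

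\subsection*{Step 4: the Cremona transformation}
The maps
\begin{align*}
\Phi(X,Y,Z)&=\bigl(X,\;Y,\;g(Z)\bigr),\\
\Psi(X,Y,Z)&=\bigl(X,\;\alpha(Z)X+\beta(Z)Y+\delta(Z),\;Z\bigr)
\end{align*}
are birational. The composite $\Psi\circ\Phi$ is defined at the generic point $(x,y,z)$ of $S$. By Step 3 and \eqref{plane}, it sends this point to $(x,0,t)$. Since $L=\C(x,t)$, it maps $S$ birationally onto the plane $Y=0$.

Finally, a general projection of $W$ is birational onto its image, and is given by general $\mathbf v,\mathbf w$ of degree $3$. The vectors $\mathbf v(0),\mathbf w(0),\mathbf v(1),\mathbf w(1)$ are then independent, so the image contains two skew lines. Any two lines on an irreducible cone meet, so the image is not a cone. \qed

\subsection*{Where the published proof fails}
Section 3 of \cite{Me25} takes a resolution $\PP^3\xleftarrow{p}Z\xrightarrow{q}\PP^3$ of a map $\chi$ sending $S$ to a plane $H$. It asserts that $S_Z$ is the blow-up of $H$ in two points. It also asserts that the exceptional parts of $p^*S|_{S_Z}$ and $q^*H|_{S_Z}$ are total transforms of curves plus positive multiples of the exceptional curves. These assertions are inferred from the restriction $\chi|_S$. But resolving $\chi|_S$ does not resolve $\chi$ along $S$, and further blow-ups can add other terms.

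Indeed, the only property of the embedding that enters the computation is that, after the double curve is blown up, the surface is $\PP^1\times\PP^1$ with normal bundle $\OO(-2,2)$. The zero section in the projective completion of that line bundle has the same property. That pair is birational to $(\PP^3,H)$, because a line bundle is generically trivial.

\section{Proof of Theorem \ref{B}}

From now on $Y=\PP^1\times\PP^2$. Let $F_b\cong\PP^2$ be the fibre over $b\in\PP^1$, let $F$ be its class, and let $H$ be the pullback of a line. Thus $K_Y\sim-2F-3H$. We write $a(E,\Delta)$ for the discrepancy of a divisor $E$ over $Y$ with respect to $(Y,\Delta)$, and use the terms canonical, klt, plt and lc as in \cite{KM}.

We need two textbook facts about an effective $\Q$-divisor $D$ on a smooth variety $X$.
\begin{itemize}
\item[(a)] If $X$ is a surface, then $(X,D)$ is canonical near $x$ when $\mult_xD\le1$, and klt near $x$ when $\mult_xD<1$ \cite[Theorem 4.5]{KM}.
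\item[(b)] (Inversion of adjunction.) Let $T$ be a smooth prime divisor not contained in the support of $D$. If $(T,D|_T)$ is klt, then $(X,T+D)$ is plt near $T$ \cite[Theorem 5.50]{KM}. Hence, near $T$, the pair $(X,T+D)$ is lc and $(X,cT+D)$ is klt for $0\le c<1$.
\end{itemize}

\subsection{A criterion for effectivity}
Call an effective $\Q$-divisor $\Delta$ on $Y$ \emph{admissible} if $\Delta\sim_\Q3H+rF$ for some $r$ and $(F_b,\Delta|_{F_b})$ is klt for general $b$. For such $\Delta$ put
\begin{gather*}
\gamma_b(\Delta)=\max\{\gamma:\ (Y,\Delta+\gamma F_b)\text{ is lc near }F_b\},\\
\mu(\Delta)=r-\sum_{b\in\PP^1}\bigl(1-\gamma_b(\Delta)\bigr).
\end{gather*}
Negative values of $\gamma$ are allowed. We have $\gamma_b\le1$, with equality for all but finitely many $b$. Since $K_Y+\Delta\sim_\Q(r-2)F$, the number $\mu(\Delta)$ is the degree of the moduli part in the canonical bundle formula for $(Y,\Delta)\to\PP^1$.

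The one deep result we use is the following.
\begin{itemize}
\item[(c)] (Semipositivity.) If $\Delta$ is admissible, then $\mu(\Delta)\ge0$.
\end{itemize}
This is a special case of \cite[Theorem 0.1]{Am}; see also \cite[Theorem 2]{Ka}. That theorem applies to a fibre space $(X,B)$ over a complete curve such that $K_X+B$ is $\Q$-linearly equivalent to a pullback and, over the generic point, $B$ is effective and $(X,B)$ is klt. It says that the moduli part is semiample.

\begin{lemma}\label{crit}
\begin{enumerate}
\item The admissible divisors form a convex set, and $\mu$ is concave on it.
\item Let $\Delta$ be admissible, with $\mu(\Delta)\ge2$ and with $(F_b,\Delta|_{F_b})$ canonical for general $b$. Let $p:Z\to Y$ be a birational morphism from a smooth projective variety, and let $\Delta_Z$ be the strict transform of $\Delta$. Then $K_Z+\Delta_Z$ is $\Q$-linearly equivalent to an effective $\Q$-divisor.
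\end{enumerate}
\end{lemma}

\begin{proof}
(1) Discrepancies are affine functions of the boundary. So klt and lc are convex conditions, and each $\gamma_b$ is concave.

(2) With $E$ running over the $p$-exceptional prime divisors, we have
\[
K_Z+\Delta_Z\sim_\Q(\mu(\Delta)-2)\,p^*F+\Bigl[\sum_b(1-\gamma_b)\,p^*F_b+\sum_Ea(E,\Delta)E\Bigr].
\]
It suffices to show that each $E$ has nonnegative coefficient in the bracket. If $E$ dominates $\PP^1$, then $a(E,\Delta)\ge0$ because the general fibre is canonical. Otherwise $E$ appears in some $p^*F_b$ with multiplicity $e\ge1$. By the definition of $\gamma_b$ we have $a(E,\Delta)-\gamma_be\ge-1$. So the coefficient of $E$ is
\[
a(E,\Delta)+(1-\gamma_b)e\ge e-1\ge0.\qedhere
\]
\end{proof}

\subsection{The surface}
Put $N=d-5\ge34$. Fix a simply branched map $\phi:\PP^1\to\PP^1$ of degree $5$. It has $8$ branch points. Its monodromy group is transitive and generated by transpositions, so it is the full symmetric group. Let $\ell(s;x)$ be a general form of bidegree $(N,1)$ on $\PP^1\times\PP^2$, and set
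\[
S=\{(\phi(s),x):\ \ell(s;x)=0\}\subset Y .
\]
Thus $S\cap F_b$ is the union of the lines $\ell(s;\cdot)=0$ with $\phi(s)=b$.

Since $N\ge4$, the restriction of $\ell$ to any one of the length five schemes $\phi^{-1}(b)$ can be prescribed arbitrarily. In particular, for general $b$ the curve $S\cap F_b$ consists of five lines in general position. It has ten nodes, four on each line. It follows that $S$ is the birational image of the $\PP^1$-bundle $\{\ell=0\}$ over $\PP^1$. So $S$ is a rational surface, and $S\sim5H+NF$. The monodromy is transitive on pairs of lines, so the ten nodes sweep out an \emph{irreducible} curve $\Gamma$.

Let $R\subset\PP^3$ be the image of $S$ under the birational identification
\[
Y\supset\mathbb A^1\times\mathbb A^2=\mathbb A^3\subset\PP^3,
\]
where the line at infinity of $\PP^2$ is general. Then $R$ is ruled by lines and has degree $N+5=d$. It is enough to prove the remaining assertions of Theorem \ref{B} for the pair $(Y,S)$.

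\begin{lemma}\label{kappa}
$\kk(Y,S)=-\infty$.
\end{lemma}

\begin{proof}
The blow-up of $\Gamma$ has discrepancy $-1$ for $(Y,S)$. So a member of $|j(K_Z+S_Z)|$, $j\geq1$, on a log resolution $Z$ would give, in a general $F_b$, a curve of degree $2j$ with multiplicity at least $j$ at the ten nodes. The quartics through the nodes have no fixed component, since they include the union of any four of the five lines. Intersecting with a general such quartic gives $8j\ge10j$, which is absurd.
\end{proof}

\begin{lemma}\label{twist}
The divisor $\Delta_0=\frac35S$ is admissible, and $\mu(\Delta_0)\ge\frac35N-8\ge12$.
\end{lemma}

\begin{proof}
We have $\Delta_0\sim_\Q3H+\frac35NF$.

\emph{Unbranched fibres.} For five linear forms in three variables, each of the conditions ``two are linearly dependent'' and ``four have a common zero'' has codimension $2$. The point $b$ moves in a curve and $\ell$ is general, so neither condition occurs over any unbranched $b$. Thus $S|_{F_b}$ consists of five distinct lines with at worst triple points. As $3\cdot\frac35<2$, blowing up these points shows that $(F_b,\Delta_0|_{F_b})$ is klt. So $\Delta_0$ is admissible, and $\gamma_b(\Delta_0)=1$ by (b).

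\emph{The eight branched fibres.} Take local analytic coordinates in which $\phi$ is $\tau=\sigma^2$ at the ramification point, and write $\ell=U+\sigma V$ there. Near $F_b$ the equation of $S$ is
\[
(U^2-\tau V^2)\,W_1W_2W_3=0,
\]
where $U,V,W_1,W_2,W_3$ are linear forms on $\PP^2$ depending holomorphically on $\tau$. At $\tau=0$ they are general, so at most two of them vanish at any point of $F_b$.

Away from the point $U=V=0$, the surface $S$ has normal crossings along $F_b$. Indeed, where $U=0\ne V$ the first factor has differential $-V^2d\tau$, and where $U\neq0$ it is a unit. At $U=V=0$ the surface is the pinch point $U^2=\tau V^2$. Blowing up the curve $U=V=0$ gives a log resolution there, with discrepancy $-1$. Hence $(Y,S)$ is lc near $F_b$, and $\gamma_b(\Delta_0)\ge0$.

Summing over $b$ gives the bound.
\end{proof}

\subsection{The obstruction}
Let $\chi:Y\dashrightarrow\PP^3$ be any birational map. We show that the divisor $\chi_*S$, which is zero if $S$ is contracted, has degree at least $7$.

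Let $\MM$ be the linear system without fixed components that defines $\chi$. Let $k$ be its degree on the fibres $F_b$, and let $m\geq 0$ be its multiplicity along $\Gamma$. We have $k\ge1$, because $\chi$ does not factor through $\PP^1$. Choose general members $M,M'\in\MM$, and then a general $b$. Let $C,D,D'$ be the restrictions of $S,M,M'$ to $F_b$.

The curve $D$ has no component in common with $C$ or $D'$. By Bertini's theorem it is smooth away from the base locus of $\MM$. At a base point, $D$ and $D'$ have the same multiplicity, namely that of $\MM$ along the base curve through the point. Since $\Gamma$ is irreducible, both have multiplicity $m$ at all ten nodes of $C$.

Let $x\in F_b$ be a point other than a node, and let $\Lambda$ be one of the five lines. B\'ezout's theorem gives
\begin{equation}\label{bez}
0\le(D\cdot\Lambda)_x\le k-4m,\qquad(\mult_xD)^2\le k^2-10m^2 .
\end{equation}
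For the second inequality, use $D\cdot D'=k^2$ if $x$ is a base point. Otherwise $\mult_xD\le1$, while $k^2-10m^2$ is a positive integer because $k\ge4m$ and $k\ge1$.

Now define
\[
n=2k-5m,\qquad c=\frac{k-3m}{n},\qquad \Delta=cS+\frac1nM .
\]
The coefficients are chosen so that $5c+k/n=3$ and $2c+m/n=1$. From $k\ge4m\ge0$ and $k\ge1$ we get
\begin{equation}\label{num}
n\ge2,\qquad\frac13\le c\le\frac12,\qquad\frac{k-4m}{n}\le\frac12,\qquad\frac{k^2-10m^2}{n^2}\le\frac23 .
\end{equation}
The last inequality follows from the identity $3(k^2-10m^2)=2n^2-5(k-4m)^2$. Write
\[
\Delta=\tfrac16\Delta_0+\tfrac56\Delta_1,\qquad\text{where}\quad\Delta_1=\tfrac65\bigl(\Delta-\tfrac1{10}S\bigr).
\]
Both $\Delta$ and $\Delta_1$ are effective and have degree $3$ on the fibres.

\begin{lemma}\label{fibre}
For general $b$, the pair $(F_b,\Delta|_{F_b})$ is canonical and $(F_b,\Delta_1|_{F_b})$ is klt.
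\end{lemma}

\begin{proof}
We omit the restriction to $F_b$ from the notation, and use \eqref{bez} and \eqref{num} at each point $x\in F_b$.

If $x$ is a node of $C$, then $\mult_x\Delta=1$ and $\mult_x\Delta_1=\frac65\cdot\frac45<1$. Apply (a).

If $x\notin C$, then $\mult_x\Delta\le\sqrt{2/3}<\frac56$, so $\mult_x\Delta_1<1$. Apply (a).

If $x$ lies on exactly one line $\Lambda$ of $C$, then $\mult_x\Delta\le c+\frac12\le1$, and (a) applies to $\Delta$. Near $x$ we have $\Delta_1=c_1\Lambda+\frac6{5n}D$ with $0\le c_1<1$ and $\frac6{5n}(D\cdot\Lambda)_x\le\frac35<1$. So (b) applies to $\Delta_1$.
\end{proof}

Thus $\Delta_1$ is admissible. By Lemma \ref{crit}(1), Lemma \ref{twist} and (c), the divisor $\Delta$ is admissible and
\[
\mu(\Delta)\ge\tfrac16\,\mu(\Delta_0)+\tfrac56\,\mu(\Delta_1)\ge\tfrac16\cdot12=2 .
\]
Let $Y\xleftarrow{p}Z\xrightarrow{q}\PP^3$ be a resolution of $\chi$. By Lemma \ref{crit}(2), the divisor $K_Z+cS_Z+\frac1nM_Z$ is $\Q$-linearly equivalent to an effective one. Push it forward by $q$ and take degrees. Since $q_*M_Z$ is a plane, we obtain
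\[
-4+c\,\deg\chi_*S+\frac1n\ge0 .
\]
As $c\le\frac12$ and $n\ge2$, this forces $\deg\chi_*S\ge7$. Together with Lemma \ref{kappa}, this proves Theorem \ref{B}. \qed

\section{Families}

Theorems 4.1 and 4.4 of \cite{Me25} state that Cremona equivalence to a plane is neither open nor closed among surfaces with $\kk<0$. Their proofs rely on the statement refuted by Theorem \ref{A}. We make no claim about closedness, but Theorem \ref{B} restores the first result.

\begin{cor}
There is a flat family of surfaces $R_\lambda\subset\PP^3$, $\lambda\in\mathbb A^1$, all with $\kk=-\infty$, such that $R_\lambda$ is Cremona equivalent to a plane exactly when $\lambda=0$.
\end{cor}

\begin{proof}
Let $R=\{G=0\}$ be as in Theorem \ref{B}, in coordinates where $x_3=0$ is a general plane. Put $R_\lambda=\{G(x_0,x_1,x_2,\lambda x_3)=0\}$. For $\lambda\ne0$ this surface is projectively equivalent to $R$. The surface $R_0$ is the cone over a general plane section of $R$. That section is an integral curve dominated by the base $\PP^1$ of the ruling, so it is rational. By \cite[Theorem 1]{Me13}, two cones with birational general plane sections are Cremona equivalent. Hence $R_0$ is Cremona equivalent to a plane, and so it also has $\kk=-\infty$.
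\end{proof}

\end{document}
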